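# First-order greedy path-conservative approximation for nonconservative hyperbolic systems: convergence to the prescribed weak solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak solutions of a nonconservative hyperbolic system are defined relative to a family of paths. The limits of path-conservative finite volume schemes are known to violate, in general, the jump relations of the paths on which the schemes are built. We construct an explicit, deterministic, path-conservative scheme that does not have this defect. Each wave receives the least viscosity compatible with a local maximum principle and one local entropy inequality, and each interface moves at the speed that minimizes this viscosity. For strictly hyperbolic systems with genuinely nonlinear or linearly degenerate fields and data of small total variation, we prove that the approximations are uniformly bounded in BV. We also prove that each of their limits is a weak solution for the prescribed paths and satisfies the Lax inequalities.

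**Key words.** Nonconservative hyperbolic systems, path-conservative schemes, greedy viscosity, moving mesh, total variation.

**AMS subject classifications.** 35L60, 35L67, 65M08, 65M12

## 1. Introduction

Consider the hyperbolic system $\partial_tu+A(u)\partial_xu=0$, where $u$ takes values in $\mathbb R^m$ and $A$ need not be a Jacobian. Following Dal Maso, LeFloch and Murat [13], one defines weak solutions by choosing a path $\Phi(\cdot;a,b)$ between any two states. A jump from $a$ to $b$ then contributes $J(a,b):=\int_0^1A(\Phi)\partial_s\Phi\,ds$ to the product $A(u)\partial_xu$. The standard finite volume methods for these systems are the path-conservative schemes of Parés [22], which split $J$ between the two cells adjacent to each interface.

These schemes do not obey a Lax–Wendroff theorem. Hou and LeFloch [17] for scalar equations, and Castro, LeFloch, Muñoz-Ruiz and Parés [10] for systems, showed that the limit solves the equations only up to a measure source term. Abgrall and Karni [1] exhibited wrong limits in gas dynamics even when the paths encode the correct jump relations. This leaves open whether some path-conservative scheme converges, for general systems and data, to a weak solution for the prescribed paths. The present paper shows that one does when the data have small variation.

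To see where the difficulty lies, suppose that the viscosity spreads a shock from $a$ to $b$ over the states $a=u_0,\dots,u_l=b$. The scheme then sees $\sum_jJ(u_{j-1},u_j)$ instead of $J(a,b)$, and the difference does not shrink with the mesh. Any viscosity based on the maximum wave speed has this effect. Guermond, Maier, Popov, Saavedra and Tomas [15] proposed to replace that speed by a *greedy* one: the smallest speed for which an auxiliary state satisfies preassigned bounds and entropy inequalities. They observed that this speed vanishes for a contact wave in the Lagrangian frame. It also vanishes for a shock in the frame of the shock. We therefore use the greedy speed wave by wave, and choose the frame of each interface so as to make it small. We prove that the remaining viscosity produces a finite total amount of new waves and does not alter the jump relations in the limit.

The closest earlier result is that of LeFloch and Liu [19], who proved that Glimm's random choice method converges along subsequences to weak solutions in the sense of [13]. That method samples exact Riemann solutions. It is not a finite volume method, and it does not conserve the components that are in conservation form. For finite volume methods, convergence is known when the integral curves are straight lines [8]. Lax–Wendroff theorems are known for balance laws [21], or under the unverified assumption that the graphs converge uniformly [10]. The schemes with controlled dissipation [4, 9], with sampling [12], and with in-cell reconstruction [11, 23] perform well numerically, and those of [11, 23] propagate isolated shocks exactly. To our knowledge, none has been proved to converge for general data. Even a BV bound is delicate, since it fails for Godunov's scheme on a fixed mesh [3].

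The problem is formulated in §2. The scheme is defined in §3; the key definitions are (3.1)–(3.2) and Algorithm 1. The bound on the total variation, Theorem 4.5, is proved in §4. The limit is identified in §5, which ends with the main result, Theorem 5.4. Two examples are given in §6.

## 2. Formulation of the problem

This section states the assumptions and describes the class of schemes in which we work.

### 2.1. The hyperbolic system

We consider
$$\partial_tu+A(u)\partial_xu=0\quad\text{in }\mathbb R\times(0,\infty),\qquad u(\cdot,0)=u_0. \tag{2.1}$$
The matrix $A$ is smooth in a small ball $\mathcal B$ centered at a reference state, which we take to be $0$. It has real eigenvalues $\lambda_1<\dots<\lambda_m$ and eigenvectors $r_k$. Each field is either genuinely nonlinear, in which case we normalize $D\lambda_k\,r_k=1$ and set $\epsilon_k:=1$, or linearly degenerate, in which case $\epsilon_k:=0$. The paths enter only through $J$, on which we make two assumptions.

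**(H1)** $J$ is smooth and $J(a,b)=A(\frac{a+b}2)(b-a)+O(|b-a|^3)$.

**(H2)** If $\epsilon_k=0$ and $a,b$ lie on the same integral curve of $r_k$, then $J(a,b)=\lambda_k(a)(b-a)$.

Expanding $A(\Phi)$ about the midpoint shows that (H1) holds when $\Phi$ is smooth and $\partial_s\Phi=b-a+O(|b-a|^2)$. This covers straight segments in any smooth set of variables. Assumption (H2) says that contact discontinuities satisfy the jump relations. It holds when the paths follow the contact curves, as required in [20].

For $v\in BV(\mathbb R;\mathcal B)$, let $D^cv$ be the nonatomic part of $\partial_xv$. The nonconservative product of [13] is the measure
$$[A(v)\partial_xv]_\Phi:=A(v)D^cv+\sum_xJ(v(x-),v(x+))\,\delta_x .$$

**Definition 2.1 (Admissible weak solution).** A pair of states $a\ne b$ is *admissible* if there are $\varsigma\in\mathbb R$ and $k$ such that
$$J(a,b)=\varsigma(b-a),\qquad \lambda_k(a)\ge\varsigma\ge\lambda_k(b).$$
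Let $u$ be bounded in $BV(\mathbb R)$ and Lipschitz in time for the $L^1$ distance. We call $u$ an *admissible weak solution* of (2.1) if every jump of $u(t)$ is admissible for a.e. $t$, and if for all $\varphi\in C_c^\infty(\mathbb R\times[0,\infty))$
$$\iint u\,\partial_t\varphi\,dx\,dt+\int u_0\,\varphi(\cdot,0)\,dx=\int_0^\infty\big\langle[A(u(t))\partial_xu(t)]_\Phi,\varphi(\cdot,t)\big\rangle\,dt. \tag{2.2}$$

### 2.2. The Roe linearization

We use a smooth Roe matrix in the sense of Toumi [24], satisfying
$$\tilde A(a,b)(b-a)=J(a,b),\qquad \tilde A(a,b)=A(\tfrac{a+b}2)+O(|b-a|^2). \tag{2.3}$$
Such a matrix exists. With $\bar u=\frac{a+b}2$, $d=b-a$ and $J_3(\bar u,d):=J(a,b)-A(\bar u)d$, one can take $\tilde A=A(\bar u)+\int_0^1D_dJ_3(\bar u,\theta d)\,d\theta$.

Let $\tilde\lambda_k,\tilde r_k,\tilde l_k$ be its eigenvalues and smooth dual eigenvectors, with $\tilde r_k(a,a)=r_k(a)$. The *strengths* of the jump are $\sigma^k(a,b):=\tilde l_k(a,b)\cdot(b-a)$. We take $\mathcal B$ so small that the ranges of the $\tilde\lambda_k$ are separated by some $c_0>0$, and that $b\mapsto(\sigma^k(a,b))_k$ is uniformly bi-Lipschitz. We fix $\Lambda\ge\max(1,\sup|\tilde\lambda_k|)$. All the states considered below lie in a much smaller concentric ball.

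We write $z^\pm:=\max(\pm z,0)$. The constants $c,C>0$, and those implied by $\lesssim$, depend only on the system, on $\tilde A$, and on the Courant number $\kappa$ fixed in (2.4).

Let $\zeta_k:\mathcal B\to\mathbb R^{m-1}$ be a complete set of Riemann invariants of $r_k$, so that the level sets of $\zeta_k$ are the integral curves of $r_k$. When $\epsilon_k=1$, the map $(\zeta_k,\lambda_k)$ is injective.

**Lemma 2.2.** *Let $\sigma:=\sigma^k(a,b)$ and $\omega:=\sum_{k'\ne k}|\sigma^{k'}(a,b)|$.*

(i) *If $\epsilon_k=1$, then $\tilde\lambda_k(a,b)-\lambda_k(a)$ and $\lambda_k(b)-\tilde\lambda_k(a,b)$ are both equal to $\frac12\sigma+O(\omega+\sigma^2)$, and $|\zeta_k(b)-\zeta_k(a)|\lesssim\omega+\sigma^2$.*

(ii) *If $\epsilon_k=0$, then $|\tilde\lambda_k(a,b)-\lambda_k(a)|+|\lambda_k(b)-\lambda_k(a)|+|\zeta_k(b)-\zeta_k(a)|\lesssim\omega$.*

*Proof.* (i) We have $b-a=\sigma r_k(a)+O(\omega+\sigma^2)$. By (2.3), $\tilde\lambda_k=\lambda_k(\frac{a+b}2)+O(|b-a|^2)$. The claims follow by Taylor expansion.

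(ii) Let $b^*$ be the point of the integral curve through $a$ with $\sigma^k(a,b^*)=\sigma$. By (H2), the other strengths of $(a,b^*)$ vanish and $\tilde\lambda_k(a,b^*)=\lambda_k(a)$. Hence the left-hand side vanishes when $b$ is replaced by $b^*$, and $|b-b^*|\lesssim\omega$. ∎

### 2.3. Path-conservative approximation on a moving mesh

Let $h>0$ be the mesh size. The time step is
$$\tau=\kappa h,\qquad 0<\kappa\le\tfrac1{20\Lambda}. \tag{2.4}$$
A *mesh function* consists of nodes $(x_j)_{j\in\mathbb Z}$ with $h\le x_{j+1}-x_j<2h$ and a value $u_{j+1/2}$ on each cell $(x_j,x_{j+1})$. We denote by $\sigma_j^k,\lambda_j^k,r_j^k,l_j^k$ the Roe data of the pair $(u_{j-1/2},u_{j+1/2})$, and we call $(j,k)$ a *wave*.

Given node velocities $w_j\in[-\Lambda,\Lambda]$ and viscosity wave speeds $\lambda^{\rm vis}_{jk}\ge|\lambda_j^k-w_j|$, we set
$$\alpha_{jk}^\pm:=\tfrac12\big(\lambda^{\rm vis}_{jk}\pm(\lambda_j^k-w_j)\big)\ge0,\qquad D_j^\pm:=\pm\sum_k\alpha^\pm_{jk}\sigma_j^kr_j^k. \tag{2.5}$$
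The nodes move to $y_j:=x_j+\tau w_j$, and the value on $(y_j,y_{j+1})$ is
$$u^*_{j+1/2}:=u_{j+1/2}-\frac{\tau}{y_{j+1}-y_j}\big(D_j^++D_{j+1}^-\big). \tag{2.6}$$
The scheme is path-conservative, since
$$D_j^-+D_j^+=J(u_{j-1/2},u_{j+1/2})-w_j(u_{j+1/2}-u_{j-1/2}).$$
In particular, it conserves every component of (2.1) that is in conservation form. The question is how to choose $w_j$ and $\lambda^{\rm vis}_{jk}$ so that the limits satisfy Definition 2.1.

## 3. Greedy wave speed and greedy mesh

The scheme is defined in this section and summarized in Algorithm 1.

### 3.1. The greedy wave speed

We do not assume that (2.1) has a convex entropy. Instead we attach a scalar model to each wave. A wave of the $k$-th family with strength $\sigma$ and speed $\upsilon$ relative to the node is modeled by the flux $g(z)=\upsilon z+\frac12\epsilon_kz^2$ and the data $z_L=-\frac\sigma2$, $z_R=\frac\sigma2$. As in [15, §4], we impose the maximum principle and one Kružkov inequality on the auxiliary state
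$$\bar z(\lambda):=\tfrac12(z_L+z_R)-\tfrac1{2\lambda}\big(g(z_R)-g(z_L)\big).$$
The next result is a special case of the scalar formula of [15].

**Lemma 3.1.** *Let $\sigma\ne0$, $\lambda>0$ and $q(z):=\operatorname{sign}(z)g(z)$. The state $\bar z(\lambda)$ lies between $z_L$ and $z_R$ and satisfies*
$$|\bar z(\lambda)|\le\tfrac12(|z_L|+|z_R|)-\tfrac1{2\lambda}\big(q(z_R)-q(z_L)\big)$$
*if and only if $\lambda\ge|\upsilon|+\frac14\epsilon_k\sigma^+$.*

*Proof.* We have $\bar z=-\upsilon\sigma/(2\lambda)$ and $q(z_R)-q(z_L)=\frac14\epsilon_k\sigma|\sigma|$. The two conditions therefore read $\lambda\ge|\upsilon|$ and $\lambda\ge|\upsilon|+\frac14\epsilon_k\sigma$. ∎

Accordingly, the greedy wave speed in a frame of velocity $w$ is
$$\lambda^{\rm grdy}_{jk}(w):=|\lambda_j^k-w|+\tfrac14\epsilon_k(\sigma_j^k)^+. \tag{3.1}$$

### 3.2. The greedy frame

Let $W_j^k:=|\sigma_{j-1}^k|+|\sigma_j^k|+|\sigma_{j+1}^k|$. We define
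$$w_j:=\operatorname*{argmin}_{w\in\{\lambda_j^1,\dots,\lambda_j^m\}}\ \sum_kW_j^k\,\lambda^{\rm grdy}_{jk}(w),\qquad \lambda^{\rm vis}_{jk}:=\lambda^{\rm grdy}_{jk}(w_j), \tag{3.2}$$
taking the smallest minimizer if there are several. Thus $w_j$ is a weighted median of the wave speeds. In particular,
$$W_j^k>\sum_{k'\ne k}W_j^{k'}\quad\Longrightarrow\quad w_j=\lambda_j^k\ \text{ and }\ \alpha^\pm_{jk}=\tfrac18\epsilon_k(\sigma_j^k)^+. \tag{3.3}$$
A shock or contact of the locally dominant family receives no viscosity, however fast the other waves are.

### 3.3. Remeshing

Set $s_j:=\max_k|\sigma_j^k|$ and order the nodes by the strength $s_j$, breaking ties by the index. We use three terms.

- A cell $(y_j,y_{j+1})$ is *short* if its length is less than $h$.
- A node is *exposed* if it is the weaker endpoint of a short cell.
- A node is *marked* if $x_j$ is the leftmost node in one of the intervals $[4lh,4(l+1)h)$, $l\in\mathbb Z$.

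An exposed node is *removed*, unless it is marked and every node joined to it by a short cell is exposed. All the other nodes are *kept*. The marks serve only to make this rule local. The interval between two consecutive kept nodes is called a *merged cell*.

**Lemma 3.2.** (i) *Consecutive kept nodes $i<i'$ satisfy $i'-i\le6$ and $h\le y_{i'}-y_i\le12.1h$.*

(ii) *Each removed node $j$ is joined by a chain of short cells to an endpoint $e(j)$ of its merged cell, and $s_j\le s_{e(j)}$.*

*Proof.* (i) The indices of consecutive marked nodes differ by $2$, $3$ or $4$. A marked node is removed only if it has a neighbor that is not exposed, hence kept. This gives $i'-i\le6$. The upper bound on the length follows because $\tau|w_j|\le h/20$.

If the weaker endpoint of a short cell is kept, then it is marked, and the other endpoint is exposed and unmarked, hence removed. So no short cell has two kept endpoints. Nonadjacent nodes are at least $1.9h$ apart after the move. This proves the lower bound.

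(ii) Go from $j$ to a stronger neighbor across a short cell. If this neighbor is removed, it is exposed through its other cell, and we continue in the same direction. By (i) we reach a kept node. ∎

**Algorithm 1 (One time step).**

1. Compute the Roe data at each node.
2. Compute $w_j$ and $\lambda^{\rm vis}_{jk}$ by (3.1)–(3.2).
3. Move the nodes and compute $u^*$ by (2.6).
4. Replace $u^*$ by its mean on each merged cell.
5. Split each merged cell of length $\ell\ge2h$ into $\lfloor\ell/h\rfloor$ equal cells carrying the same value.

By Lemma 3.2 the output is a mesh function. The algorithm has a bounded stencil, solves no Riemann problem, and is invariant under a common rescaling of $x$, $t$ and $h$. We let $u^0$ consist of the averages of $u_0$ on the mesh $h\mathbb Z$. We denote the iterates by $u^n$ and set $u_h(t):=u^n$ for $t\in[n\tau,(n+1)\tau)$.

**Remark 3.3 (Literature).** Moving the mesh with the dominant wave goes back to Harten and Hyman [16], and the last term in (3.1) plays the role of their entropy fix. The functional used in §4 is modeled on that of Glimm [14], with a smooth transversal kernel as in Bianchini and Bressan [5].

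## 4. Bound on the total variation

The main result of this section is Theorem 4.5. Until §4.4 we study one step $u\mapsto u'$ of Algorithm 1. We assume that $u(-\infty)=0$ and that $V:=\sum_{j,k}|\sigma_j^k|$ is small. Primes denote the Roe data of $u'$. The index $i$ always refers to kept nodes.

### 4.1. Transport of the waves

Let $j$ be a kept node with kept neighbors $j^-<j<j^+$. We set
$$p_{jk}^{j^\pm}:=\frac{\tau\alpha_{jk}^\pm}{|y_{j^\pm}-y_j|},\qquad p_{jk}^j:=1-p_{jk}^{j^-}-p_{jk}^{j^+}.$$
If $j$ is removed and lies in the merged cell with endpoints $i<i'$, we set
$$p_{jk}^{i'}:=\frac{x_j+\tau\lambda_j^k-y_i}{y_{i'}-y_i},\qquad p_{jk}^i:=1-p_{jk}^{i'}.$$
All the other $p_{jk}^i$ are zero.

**Lemma 4.1.** *The weights $p^i_{jk}$ are nonnegative, and*
$$\partial_xu'=\sum_{j,k}\sigma_j^kr_j^k\sum_ip_{jk}^i\delta_{y_i},\qquad\sum_ip^i_{jk}=1,\qquad\sum_ip_{jk}^iy_i=x_j+\tau\lambda_j^k. \tag{4.1}$$
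*If $p_{jk}^i>0$, then $|i-j|\le6$ and $|y_i-x_j|\le13h$. A kept node retains at least $\frac12$ of each of its waves. A removed node sends at least $\frac1{14}$ of each of its waves to each endpoint of its merged cell.*

*Proof.* By (2.6), step 3 sends the fraction $\tau\alpha^\pm_{jk}/|y_{j\pm1}-y_j|$ of the jump $\sigma_j^kr_j^k$ to $y_{j\pm1}$ and leaves the rest at $y_j$. The barycenter of this distribution is $y_j+\tau(\alpha_{jk}^+-\alpha_{jk}^-)=x_j+\tau\lambda_j^k$. Step 4 distributes each jump inside a merged cell to the two endpoints and preserves its barycenter. Composing the two operations gives (4.1).

Since $\alpha^\pm_{jk}\le3\Lambda$, we have $p_{jk}^{j^\pm}\le\frac3{20}$. If $j$ is removed, the point $x_j+\tau\lambda_j^k$ lies inside the merged cell, at distance at least $0.9h$ from both endpoints. We conclude with Lemma 3.2(i). ∎

For a linear system the new strengths would be $\hat\sigma_i^k:=\sum_jp_{jk}^i\sigma_j^k$. We define the *cancellation* by
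$$K_i^k:=\min\Big(\sum_jp^i_{jk}(\sigma_j^k)^+,\ \sum_jp^i_{jk}(\sigma_j^k)^-\Big),\qquad K:=\sum_{i,k}K_i^k,$$
so that $\sum_{i,k}|\hat\sigma_i^k|=V-2K$.

Let $I$ be a merged cell with endpoints $i<i'$. The amount of the wave $(j,k)$ that moves in $I$ is
$$\mu^I_{jk}:=|\sigma_j^k|\quad(i<j<i'),\qquad \mu_{ik}^I:=p_{ik}^{i'}|\sigma_i^k|,\qquad\mu^I_{i'k}:=p^i_{i'k}|\sigma_{i'}^k|.$$
We set
$$\mu_I:=\sum_{j,k}\mu_{jk}^I,\qquad S_I:=s_i+s_{i'},\qquad E:=\sum_I\mu_IS_I.$$
By Lemma 3.2, $\mu_I\lesssim\sum_{i\le j\le i'}s_j\lesssim S_I$. In particular $E\lesssim V^2$.

**Lemma 4.2.** *There is a constant $C_0$ such that*
$$\sum_{i,k}|\sigma_i'^k-\hat\sigma_i^k|+\sum_{i,j,k}p_{jk}^i|\sigma_j^k|\,|\lambda_i'^k-\lambda_j^k|\le C_0E.$$

*Proof.* Let $d_{ij}$ be the distance between the pair of new states at node $i$ and the pair of old states at node $j$. By (4.1),
$$\sigma_i'^k-\hat\sigma_i^k=\sum_{j,k'}p_{jk'}^i\sigma_j^{k'}(l_i'^k-l_j^k)\cdot r_j^{k'}.$$
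Hence both sums are bounded by $C\sum_{i,j,k}p_{jk}^i|\sigma_j^k|d_{ij}$.

By (2.6), the new value on a merged cell $I$ differs by at most $C\mu_I$ from each old value between its endpoints. Let $I^-,I^+$ be the merged cells adjacent to $i$, and write $\mu_\pm,S_\pm$ for $\mu_{I^\pm},S_{I^\pm}$. Then $d_{ii}\lesssim\mu_-+\mu_+$. For the other nodes $j$ of the closed cell $I^\pm$ we have $d_{ij}\lesssim\mu_-+\mu_++S_\pm$, and the amount arriving at $i$ from these nodes is at most $\mu_\pm$. The contribution of node $i$ is therefore at most
$$Cs_i(\mu_-+\mu_+)+C\sum_\pm\mu_\pm(\mu_-+\mu_++S_\pm)\lesssim\mu_-S_-+\mu_+S_+ .$$
Here we used $s_i\le S_\pm$ and $\mu_\pm\lesssim S_\pm$. Summing over $i$ gives the result. ∎

In the rest of §4 we rescale so that $h=1$. For a functional of the strengths and the nodes, a hat means evaluation at the strengths $\hat\sigma_i^k$ on the mesh $(y_i)$ of kept nodes.

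### 4.2. Waves of different families

Let $\Theta(z):=\frac1{2R}\int_{-\infty}^ze^{-|\xi|/R}d\xi$, and define
$$Q:=\sum_{k<k'}\sum_{j,j'}|\sigma_j^k||\sigma_{j'}^{k'}|\,\Theta(x_j-x_{j'}),\qquad T:=\sum_{k\ne k'}\sum_{|j-j'|\le30}|\sigma_j^k||\sigma_{j'}^{k'}|.$$

**Lemma 4.3.** *One can fix $R$ so that $\hat Q\le Q-c_2T$ for some $c_2>0$.*

*Proof.* We use $|\hat\sigma_i^k|\le\sum_jp_{jk}^i|\sigma_j^k|$. Fix two waves with $k<k'$ and let $z=x_j-x_{j'}$. Under the weights $p^i_{jk}p^{i'}_{j'k'}$, the quantity $\xi=y_i-y_{i'}-z$ satisfies $|\xi|\le26$ and has mean at most $-\kappa c_0$. Since $|\Theta''|\le\Theta'/R$, the mean of $\Theta(z+\xi)-\Theta(z)$ is at most
$$\Theta'(z)\big(-\kappa c_0+338\,e^{26/R}/R\big)\le-\tfrac12\kappa c_0\Theta'(z)$$
for $R$ large. Finally, $\Theta'(z)\ge c$ when $|j-j'|\le30$. ∎

### 4.3. Waves of the same family

Let $a=(a_j)$ be a sequence on a mesh $(x_j)$ whose cells have length less than $13$. We set
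$$\Pi(a):=\sum_ja_j^+a_{j+1}^+\big(13-(x_{j+1}-x_j)\big),$$
$$N_k(a):=\begin{cases}\sum_j(a_j^+)^2-\sum_j(a_j^-)^2+\gamma\,\Pi(a)&\text{if }\epsilon_k=1,\\[2pt]-\sum_ja_j^2&\text{if }\epsilon_k=0,\end{cases}$$
where $\gamma>0$ is a small constant. This functional decreases when shocks or contacts merge and when rarefactions spread. We also define
$$N:=\sum_kN_k(\sigma^k),\qquad X:=\sum_{j,k}\epsilon_k\big((\sigma_j^k)^+\big)^3.$$

**Lemma 4.4.** *One can fix $\gamma$ so that, for $V$ small and some constants $c_1,C_1>0$,*
$$\hat N-N\le-c_1(E+X)+C_1(T+VK).$$

*Proof.* Fix $k$. Set $a_j:=\sigma_j^k$, $\omega_j:=\sum_{k'\ne k}|\sigma_j^{k'}|$ and $\Omega:=T+VK$. For any sequence $b$ we write $\hat b_i:=\sum_jp^i_{jk}b_j$.

(1) *Pure nodes.* Let $L\ge1$ be a large constant. We say that $j$ is *pure* if
$$|a_j|>L\sum_{|l-j|\le\varrho_j}\omega_l,$$
where $\varrho_j=2$ if $j$ is kept and $\varrho_j=7$ if $j$ is removed. If $j$ is pure, (3.3) applies at the nodes $j-1$, $j$ and $j+1$.

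Suppose that $j$ is pure and removed. Then $s_{e(j)}\ge|a_j|>\omega_{e(j)}$, so $|a_{e(j)}|=s_{e(j)}\ge|a_j|$. Since $|e(j)-j|\le5$, the node $e(j)$ is pure as well.

Suppose now that $\epsilon_k=1$, that $j$ is pure with $a_j>0$, and that $j'=j\pm1$. By Lemma 2.2(i), the cell between $j$ and $j'$ grows at the rate
$$\dot\ell=\tfrac12(a_j+a_{j'})+O\big(\omega_j+\omega_{j'}+a_j^2+a_{j'}^2\big).$$
If $a_{j'}\ge-\frac12a_j$, then $a_j+|a_{j'}|\le3(a_j+a_{j'})$. We can therefore fix $L$ so that, for $V$ small,
$$a_{j'}\ge-\tfrac12a_j\quad\Longrightarrow\quad\dot\ell\ge\tfrac14(a_j+a_{j'})>0. \tag{4.2}$$

(2) *Negligible nodes.* Let $\mathcal Z$ be the set of nodes $j$ of one of the following types:

- (a) $j$ is not pure;
- (b) $j$ is pure, $\epsilon_k=1$, $a_j>0$, and $j$ is an endpoint of a short cell;
- (c) $j$ is pure and removed, and $a_ja_{e(j)}<0$.

We claim that
$$\sum_{j\in\mathcal Z}|a_j|\sum_{|l-j|\le20}(|a_l|+\omega_l)\lesssim\Omega. \tag{4.3}$$
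For type (a) this follows from the definitions of purity and of $T$.

For type (b), the short cell has shrunk during the step. By (4.2), its other endpoint $j'$ satisfies $a_{j'}<-\frac12a_j$. At least one of $j,j'$ is removed. By Lemma 4.1, some kept node $i$ receives at least $\frac1{14}$ of both waves, so $K_i^k\ge a_j/28$.

For type (c), we have $K_{e(j)}^k\ge|a_j|/14$ in the same way. Each kept node is used a bounded number of times. Hence types (b) and (c) contribute at most $CVK$, which proves (4.3).

The remaining nodes form two classes. The class $\mathcal R$ consists of those with $\epsilon_k=1$ and $a_j>0$, and the class $\mathcal S$ consists of the others. They have the following properties.

- A node of $\mathcal R$ is not an endpoint of a short cell. In particular it is kept.
- A kept node of $\mathcal S$ retains its whole $k$-wave, by (3.3).
- If $j\in\mathcal S$ is removed, then $e(j)\in\mathcal S$, $a_ja_{e(j)}>0$ and $|a_{e(j)}|\ge|a_j|$.

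(3) *Reduction.* Let $b:=a$ on $\mathcal R\cup\mathcal S$ and $b:=0$ on $\mathcal Z$. The functional $N_k$ is piecewise quadratic with bounded coefficients and couples only neighboring nodes. Hence (4.3) gives
$$|N_k(a)-N_k(b)|+|N_k(\hat a)-N_k(\hat b)|\lesssim\Omega.$$
The sequences $(\hat b)^\pm$ differ from $\widehat{b^\pm}$ by at most $K_i^k$ at node $i$. Moreover $N_k(b)=N_k(b^+)+N_k(-b^-)$, and likewise for $\hat b$. Therefore
$$N_k(\hat a)-N_k(a)\le\big[N_k(\widehat{b^+})-N_k(b^+)\big]+\big[N_k(-\widehat{b^-})-N_k(-b^-)\big]+C\Omega. \tag{4.4}$$

(4) *Shocks and contacts.* Let $z$ be $b^-$, or also $b^+$ when $\epsilon_k=0$. Then $z$ is supported in $\mathcal S$. For a removed node $j$, let $e'(j)$ be the endpoint of its merged cell other than $e(j)$, and let $\theta_j:=p_{jk}^{e(j)}\in[\frac1{14},\frac{13}{14}]$. We expand $\hat z_i^2$ and drop the products of two distinct removed nodes. Using $z_j\le z_{e(j)}$, we obtain
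$$\begin{aligned}\sum_i\hat z_i^2-\sum_jz_j^2&\ge2\sum_{j\text{ removed}}z_j\big(\theta_jz_{e(j)}+(1-\theta_j)z_{e'(j)}-\theta_j(1-\theta_j)z_j\big)\\&\ge2\sum_{j\text{ removed}}z_j\big(\theta_j^2z_{e(j)}+(1-\theta_j)z_{e'(j)}\big).\end{aligned}$$
The corresponding brackets in (4.4) therefore add up to at most $-cG$, where
$$G:=\sum_{j\in\mathcal S\text{ removed}}\big((b_jb_{e(j)})^++(b_jb_{e'(j)})^+\big).$$

(5) *Rarefactions.* Let $\epsilon_k=1$ and $z:=b^+$, which is supported in $\mathcal R$. For a merged cell $I$ with endpoints $i<i'$, put
$$F_I:=\frac\kappa8\,\frac{z_{i'}^2-z_i^2}{y_{i'}-y_i}.$$
By (3.3), $\hat z_i=z_i+F_{I^+}-F_{I^-}$. Define
$$H:=\sum_iz_i^3,\qquad H_1:=\sum_I(z_{i'}-z_i)^2(z_i+z_{i'}),\qquad H_2:=\sum_Iz_iz_{i'}(z_i+z_{i'}).$$
Then $H\le\sum_I(z_i+z_{i'})^3=H_1+4H_2$. Summation by parts gives
$$\sum_i\hat z_i^2-\sum_iz_i^2\le-cH_1+CVH.$$

If both endpoints of a merged cell belong to $\mathcal R$, the cell contains no removed node, by Lemma 3.2(ii). So the nonzero terms of $\Pi(z)$ involve the same pairs on the old mesh and on the mesh of kept nodes. By (4.2), passing from the first mesh to the second decreases $\Pi(z)$ by at least $\frac\kappa4H_2$.

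Replacing $z$ by $\hat z$ then changes $\Pi$ by at most $C\sum_I|F_I|\bar z_I$. Here $\bar z_I$ is the sum of $z$ over the kept nodes at most two merged cells away from $I$. By the Cauchy–Schwarz inequality, this change is at most $C(H_1H)^{1/2}$. Altogether,
$$N_k(\hat z)-N_k(z)\le-cH_1+CVH+\gamma\Big(-\tfrac\kappa{16}(H-H_1)+C(H_1H)^{1/2}\Big),$$
with constants independent of $\gamma$. By Young's inequality we can fix $\gamma$ so that the right-hand side is at most $-\frac{\gamma\kappa}{64}H$ for $V$ small. We set $H:=0$ when $\epsilon_k=0$. With (4.4), we have proved that
$$N_k(\hat a)-N_k(a)\le-c(G+H)+C\Omega. \tag{4.5}$$

(6) *The contribution of the family $k$ to $E+X$.* Its contribution to $X$ is at most $H+C\Omega$, by (4.3). Its contribution to $E$ is bounded by the sum of the terms $\mu_{jk}^I(|a_e|+\omega_e)$, where $e$ runs over the endpoints of $I$.

The terms containing $\omega_e$ add up to at most $CT$. Those with $j\in\mathcal Z$ or $e\in\mathcal Z$ add up to at most $C\Omega$, by (4.3). Three cases remain.

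- If $b_jb_e<0$, the node $e$ receives at least $\mu_{jk}^I/14$ from $j$ and retains at least $|b_e|/2$. Hence $\mu_{jk}^I|b_e|\le V\min(\mu^I_{jk},|b_e|)\le14VK_e^k$.
- If $b_jb_e>0$ and $j\in\mathcal S$, then either $\mu_{jk}^I=0$, or $j$ is removed and the term appears in $G$.
- If $b_jb_e>0$ and $j\in\mathcal R$, then $e\in\mathcal R$ and $\mu_{jk}^I|b_e|\lesssim z_j^2z_e\le z_j^3+z_e^3$.

The total contribution is therefore at most $C(G+H+\Omega)$. We combine this bound with (4.5) and sum over $k$. ∎

### 4.4. Summary

A superscript $n$ refers to the step $u^n\mapsto u^{n+1}$.

**Theorem 4.5 (BV bound).** *Assume (H1) and (2.4). There is $\delta>0$, independent of $h$, such that the following holds. If $u_0(-\infty)=0$ and $TV(u_0)\le\delta$, then $u^n$ is defined for all $n$, and*
$$V^n\le4V^0\lesssim TV(u_0),\qquad\|u^{n+1}-u^n\|_{L^1}\lesssim hV^0,\qquad\sum_{n\ge0}(E^n+K^n+X^n)\le2V^0.$$

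*Proof.* Set $\Upsilon:=V+\beta_1N+\beta_2Q$, with $\beta_1c_1=2C_0+1$ and $\beta_2c_2=\beta_1C_1+1$. Choose $\delta_1$ so small that the preceding lemmas apply when $V\le\delta_1$, that $\beta_1C_1\delta_1\le1$, and that $CV^2\le V$ for the constant in the bound $C_0E\le CV^2$. We also require that, on the set $\{V\le2\delta_1\}$, we have $\frac12V\le\Upsilon\le2V$ and $\Upsilon$ is $2$-Lipschitz with respect to the strengths in $\ell^1$. This is possible because $N$ and $Q$ are piecewise quadratic with bounded coefficients.

Let $V\le\delta_1$. Then $V'\le V+C_0E\le2\delta_1$. Lemmas 4.3 and 4.4 give
$$\hat\Upsilon-\Upsilon\le-2K-(2C_0+1)(E+X)+\beta_1C_1VK-T.$$
By Lemma 4.2, replacing $\hat\sigma$ by $\sigma'$ increases $\Upsilon$ by at most $2C_0E$. Step 5 of the algorithm only inserts nodes of zero strength. This deletes nonnegative terms from $\Pi$ and changes nothing else. Hence
$$\Upsilon'\le\Upsilon-(E+K+X).$$
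We choose $\delta$ so that $4V^0\le\delta_1$. The first and third estimates then follow by induction. The second follows from (4.1), since no part of a wave moves by more than $13h$. ∎

## 5. Identification of the limit

A BV bound alone does not exclude the source term found in [10]. In this section we show that concentrating waves must form a single shock or a contact wave, or else have no net effect. This implies that the nonconservative product passes to the limit. We no longer assume that $h=1$.

### 5.1. Nearby waves have the same speed

For a mesh function $v$ and $\rho>0$, define
$$M(v,\rho):=\sum_{k,k'}\ \sum_{|x_j-x_{j'}|\le\rho}|\sigma_j^k||\sigma_{j'}^{k'}|\,(\lambda_j^k-\lambda_{j'}^{k'})^2.$$
The next proof uses an interaction functional of the type introduced by Bony [6] for discrete kinetic models.

**Lemma 5.1.** *Under the assumptions of Theorem 4.5, for all $\rho>0$ and $n_*\ge1$,*
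$$\tau\sum_{n<n_*}M(u^n,\rho)\lesssim\rho+n_*h^2/\rho.$$

*Proof.* Let $\psi$ be odd and nondecreasing, with $\psi'=1$ on $[-\rho,\rho]$, $|\psi|\le2\rho$ and $|\psi''|\le1/\rho$. For a finite positive measure $\pi$ on $\mathbb R\times[-\Lambda,\Lambda]$, put
$$B(\pi):=\iint(\lambda-\lambda')\,\psi(x-x')\,d\pi(x,\lambda)\,d\pi(x',\lambda').$$
The kernel is bounded by $C\rho$ and is $2\rho$-Lipschitz in $\lambda$ and $\lambda'$. At step $n$, consider the measures
$$\pi^n:=\sum_{j,k}|\sigma_j^k|\,\delta_{(x_j,\lambda_j^k)},\qquad\tilde\pi:=\sum_{i,j,k}p^i_{jk}|\sigma_j^k|\,\delta_{(y_i,\lambda_i'^k)},\qquad\hat\pi:=\sum_{i,j,k}p^i_{jk}|\sigma_j^k|\,\delta_{(y_i,\lambda_j^k)}.$$
By Lemma 4.2, the measure $\pi^{n+1}-\tilde\pi$ has total mass at most $C_0E^n+2K^n$ in absolute value. The same lemma gives $|B(\tilde\pi)-B(\hat\pi)|\lesssim\rho E^n$.

By (4.1) and Taylor's formula,
$$\sum_{i,i'}p^i_{jk}p^{i'}_{j'k'}\psi(y_i-y_{i'})=\psi(x_j-x_{j'})+\tau(\lambda_j^k-\lambda_{j'}^{k'})\psi'(x_j-x_{j'})+O(h^2/\rho).$$
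We multiply by $|\sigma_j^k||\sigma_{j'}^{k'}|(\lambda_j^k-\lambda_{j'}^{k'})$ and sum. This gives
$$B(\pi^{n+1})-B(\pi^n)\ge\tau M(u^n,\rho)-Ch^2/\rho-C\rho(E^n+K^n).$$
We sum over $n$, and use $|B(\pi^n)|\lesssim\rho$ and Theorem 4.5. ∎

### 5.2. Structure of thin layers

**Lemma 5.2.** *Assume (H1) and (H2). For each $q\in\mathbb N$, consider a finite string of states near $0$ with small total strength. Let $\sigma_j^k,\lambda_j^k$ be the Roe data of its jumps, and let $J_j$ be the value of $J$ at its $j$-th jump. Assume that, as $q\to\infty$, the first and last states converge to $v_-$ and $v_+$, and that*
$$\max_{j,k}\epsilon_k(\sigma_j^k)^+\to0,\qquad\sum_{j,k,j',k'}|\sigma_j^k||\sigma_{j'}^{k'}|(\lambda_j^k-\lambda_{j'}^{k'})^2\to0.$$
*Then $\sum_jJ_j\to J(v_-,v_+)$, and either $v_-=v_+$ or the pair $(v_-,v_+)$ is admissible.*

*Proof.* We may extract subsequences freely. The claim is clear if the total strength tends to $0$, so assume that it has a positive limit. Let $\varsigma$ be the limit of the mean of the $\lambda_j^k$ with respect to the weights $|\sigma_j^k|$. The second assumption says that the corresponding variance tends to $0$. Hence
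$$\sum_{j,k}|\sigma_j^k|\,|\lambda_j^k-\varsigma|\to0. \tag{5.1}$$
It follows that
$$\sum_jJ_j=\sum_{j,k}\lambda_j^k\sigma_j^kr_j^k\to\varsigma(v_+-v_-).$$
It now suffices to show that $v_-=v_+$, or that $(v_-,v_+)$ is admissible with the speed $\varsigma$. The ranges of the eigenvalues are separated. So (5.1) implies that there is one family $k$ such that $\omega_j:=\sum_{k'\ne k}|\sigma_j^{k'}|$ satisfies $\sum_j\omega_j\to0$.

(1) Assume that $\epsilon_k=0$. By Lemma 2.2(ii), $\zeta_k(v_+)=\zeta_k(v_-)$, and $\lambda_j^k\to\lambda_k(v_-)$ uniformly in $j$. Hence $\varsigma=\lambda_k(v_-)=\lambda_k(v_+)$, and we conclude with (H2).

(2) Assume that $\epsilon_k=1$ and $\max_j|\sigma_j^k|\to0$. By Lemma 2.2(i), $\zeta_k(v_+)=\zeta_k(v_-)$. The function $(\lambda_k-\varsigma)|\lambda_k-\varsigma|$ changes across the $j$-th jump by at most
$$C(|\sigma_j^k|+\omega_j)\big(|\lambda_j^k-\varsigma|+|\sigma_j^k|+\omega_j\big).$$
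By (5.1), the sum of these quantities tends to $0$. Thus $\lambda_k(v_+)=\lambda_k(v_-)$, and so $v_+=v_-$.

(3) Assume that $\epsilon_k=1$ and $|\sigma_{j_q}^k|\ge c>0$ for some indices $j_q$. Then $\sigma^k_{j_q}<0$ for $q$ large. Let $v^*_\pm$ be the limits of the two states of this jump. Since $\omega_{j_q}\to0$ and $\lambda^k_{j_q}\to\varsigma$, we have $J(v^*_-,v^*_+)=\varsigma(v^*_+-v^*_-)$. Lemma 2.2(i) gives $\lambda_k(v^*_-)>\varsigma>\lambda_k(v^*_+)$.

It remains to show that $v_\pm=v^*_\pm$. Let $2\varepsilon:=\varsigma-\lambda_k(v^*_+)$. By Lemma 2.2(i), $\lambda_j^k$ exceeds the value of $\lambda_k$ at the left state of the $j$-th jump by at most $C((\sigma_j^k)^++\omega_j)$. Hence, uniformly in $j>j_q$,
$$\lambda_j^k\le\varsigma-2\varepsilon+C\sum_{j_q<l<j}|\sigma_l^k|+o(1).$$
Consider the indices $j>j_q$ for which $C\sum_{j_q<l<j}|\sigma_l^k|\le\varepsilon$. For $q$ large they satisfy $\lambda_j^k\le\varsigma-\varepsilon/2$. By (5.1), their total strength tends to $0$. So for $q$ large there cannot be a first index violating the condition. The total strength to the right of $j_q$ therefore tends to $0$, and $v_+=v^*_+$. The argument on the left is symmetric. ∎

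**Lemma 5.3 (Stability of the product).** *Assume (H1) and (H2). Let $v^q$ be mesh functions with uniformly small sup norm and variation, converging to $v$ in $L^1_{\rm loc}$. Assume that*
$$X(v^q)\to0,\qquad\lim_{\rho\to0}\limsup_{q\to\infty}M(v^q,\rho)=0.$$
*Then $[A(v^q)\partial_xv^q]_\Phi\rightharpoonup[A(v)\partial_xv]_\Phi$ weakly as measures, and every jump of $v$ is admissible.*

*Proof.* Write $\chi^q$ and $\chi$ for the products associated with $v^q$ and $v$. After extraction, $|\partial_xv^q|\rightharpoonup\nu$ and $\chi^q\rightharpoonup\chi^*$, with $|\chi^*|\lesssim\nu$ and $|\partial_xv|\le\nu$. Call a point *regular* if it is not an atom of $\nu$, not a node of any $v^q$, and if $v^q\to v$ there. By Helly's theorem we may assume that all but countably many points are regular.

Fix $x_0\in\mathbb R$. By a diagonal argument there are $\rho_q\to0$ such that
$$v^q(x_0\pm\rho_q)\to v(x_0\pm),\qquad\chi^q\big((x_0-\rho_q,x_0+\rho_q)\big)\to\chi^*(\{x_0\}).$$
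Since $M$ is nondecreasing in $\rho$, we have $M(v^q,2\rho_q)\to0$. Lemma 5.2 applies to the values of $v^q$ on this interval. It shows that $\chi^*(\{x_0\})=\chi(\{x_0\})$, and that the jump of $v$ at $x_0$, if there is one, is admissible. In particular, $\chi^*-\chi$ has no atoms.

Let $x'<x''$ be regular. By (2.3),
$$\big|\chi^q((x',x''))-A(v^q(x'))\big(v^q(x'')-v^q(x')\big)\big|\lesssim|\partial_xv^q|((x',x''))^2,$$
and the same bound holds for $v$ and $\chi$. Passing to the limit gives
$$|(\chi^*-\chi)((x',x''))|\lesssim\nu((x',x''))^2. \tag{5.2}$$

Now fix such an interval and $\varepsilon>0$. Remove small neighborhoods of the finitely many atoms of $\nu$ of mass at least $\varepsilon$. Since $\chi^*-\chi$ has no atoms, we can choose them with total $|\chi^*-\chi|$-measure at most $\varepsilon$. Partition the rest into intervals with regular endpoints and $\nu$-measure at most $2\varepsilon$. Applying (5.2) to each piece gives $|(\chi^*-\chi)((x',x''))|\lesssim\varepsilon$. Hence $\chi^*=\chi$. The limit does not depend on the subsequence, so the whole sequence converges. ∎

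### 5.3. Convergence

We can now state the main result.

**Theorem 5.4 (Convergence to the prescribed weak solution).** *Let (2.1) be strictly hyperbolic with genuinely nonlinear or linearly degenerate fields. Assume (H1), (H2) and (2.4). There are $\delta,C>0$ such that the following holds for every $u_0$ with $u_0(-\infty)=0$ and $TV(u_0)\le\delta$.*

(i) *The approximations produced by Algorithm 1 satisfy $TV(u_h(t))\le C\,TV(u_0)$ for all $h>0$ and $t\ge0$.*

(ii) *Every sequence $h\to0$ has a subsequence along which $u_h(t)\to u(t)$ in $L^1_{\rm loc}$ for all $t\ge0$.*

(iii) *Every such limit $u$ is an admissible weak solution of (2.1) in the sense of Definition 2.1.*

*Proof.* Assertions (i) and (ii) follow from Theorem 4.5 and Helly's theorem. The limit is bounded in BV and Lipschitz in time for the $L^1$ distance.

(1) *Consistency.* Let $\phi\in C_c^1(\mathbb R)$ and let $\Psi$ be a primitive of $\phi$. By (4.1),
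$$\begin{aligned}\int(u^{n+1}-u^n)\phi\,dx&=-\sum_{j,k}\sigma_j^kr_j^k\Big(\sum_ip_{jk}^i\Psi(y_i)-\Psi(x_j)\Big)\\&=-\tau\big\langle[A(u^n)\partial_xu^n]_\Phi,\phi\big\rangle+O\big(h^2\|\phi'\|_\infty\big).\end{aligned}$$
Summation by parts in time shows that $u_h$ satisfies (2.2) up to an error that tends to $0$ with $h$.

(2) *Most times are good.* Fix $t_*>0$. For $h\le1$ define
$$Y_h(t):=\frac1hX(u_h(t))+\sum_{l\ge0,\ 4^{-l}\ge\sqrt h}2^l\,M(u_h(t),4^{-l}).$$
By Lemma 5.1, $\int_0^{t_*}M(u_h(t),\rho)\,dt\lesssim(1+t_*)\rho$ whenever $\rho\ge\sqrt h$. Together with Theorem 4.5, this gives
$$\int_0^{t_*}Y_h(t)\,dt\lesssim1+t_*. \tag{5.3}$$
If $Y_h(t)$ stays bounded along a subsequence, then $u_h(t)$ satisfies the assumptions of Lemma 5.3 along that subsequence. By Fatou's lemma, such a subsequence exists for a.e. $t$. Hence the jumps of $u(t)$ are admissible for a.e. $t$.

(3) *Passage to the limit.* Let $\varphi$ be a test function vanishing for $t\ge t_*$, and set
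$$\Delta_h(t):=\big|\big\langle[A(u_h(t))\partial_xu_h(t)]_\Phi-[A(u(t))\partial_xu(t)]_\Phi,\ \varphi(\cdot,t)\big\rangle\big|.$$
These functions are uniformly bounded. For every $t$ and every $P>0$, Lemma 5.3 gives $\Delta_h(t)\mathbf 1_{\{Y_h(t)\le P\}}\to0$. By dominated convergence and (5.3),
$$\limsup_{h\to0}\int_0^{t_*}\Delta_h(t)\,dt\lesssim\|\varphi\|_\infty\frac{1+t_*}P.$$
We let $P\to\infty$. Together with step (1), this proves (2.2). ∎

**Remark 5.5 (Role of the greedy speed).** Formula (3.1) is used in two opposite ways. It vanishes for a dominant shock, so that such a shock is not split at every step; this is what makes $\sum_nE^n$ finite. It is positive for a dominant expansion, which makes $\sum_nX^n$ finite and excludes expansion shocks from the limit.

## 6. Illustrations

We check the assumptions on two standard test problems for path-conservative schemes.

### 6.1. A system with two genuinely nonlinear fields

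The following model is used in [10]:
$$\partial_t\varrho+\partial_xq=0,\qquad\partial_tq+\partial_x(q^2/\varrho)+q\varrho\,\partial_x\varrho=0.$$
With $z=q/\varrho$, the eigenvalues are $\lambda=z\pm\varrho\sqrt z$. Their derivatives along the eigenvectors $(1,\lambda)$ are $\frac12\varrho\pm2\sqrt z$. Both fields are thus genuinely nonlinear where $0<\varrho^3<16q$, and (H2) is void. Near any such state, Theorem 5.4 applies to every family of paths satisfying (H1). The scheme conserves $\varrho$ exactly.

### 6.2. Gas dynamics in nonconservative form

The example of [1] is the Lagrangian system for the specific volume $v$, the velocity $u$ and the internal energy $e$ of a polytropic gas with pressure $p$:
$$\partial_tv-\partial_xu=0,\qquad\partial_tu+\partial_xp=0,\qquad\partial_te+p\,\partial_xu=0.$$
Here we denote the state by $U=(v,u,e)$ and take the paths to be segments in the variables $(v,u,p)$. Then (H1) holds and
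$$J=\big(-[u],\,[p],\,\bar p\,[u]\big),$$
where brackets denote jumps and bars denote arithmetic means. Assumption (H2) holds because $u$ and $p$ are constant on contact curves.

**Corollary 6.1.** *Let $U_0$ differ from a constant state with $v,e>0$ by an integrable function of sufficiently small total variation. Then the whole family $U_h$ converges, as $h\to0$, to the entropy solution of the conservative Euler equations.*

*Proof.* Any limit $U$ belongs to $BV_{\rm loc}$ in $(x,t)$. By the slicing theorem [2, Thm. 3.108], equation (2.2) splits into $\partial_tU+A(U)\partial_xU=0$ for the diffuse part of the derivative and $J=\varsigma[U]$ along jump curves of speed $\varsigma$. Adding $\bar u$ times the second jump relation to the third gives $\varsigma[e+\frac12u^2]=[pu]$.

By the chain rule [2, Thm. 3.96], $(v,u,e+\frac12u^2)$ is therefore a weak solution of the conservative system. It satisfies the entropy inequality, because weak Lax shocks and contacts do [18].

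We now use the theorem of Bressan and Guerra [7, Thm. 1.1]. It concerns strictly hyperbolic systems with genuinely nonlinear or linearly degenerate fields and a strictly convex entropy. It states that every $L^1$-continuous entropy weak solution with values in the domain of the standard semigroup is a trajectory of that semigroup. This domain contains all integrable perturbations of sufficiently small variation. Hence all the limits coincide. ∎

## 7. Conclusions

We have constructed a path-conservative finite volume scheme whose limits satisfy the jump relations of the paths used to define it. The scheme applies the greedy wave speed of [15] to each wave, in the frame where the resulting viscosity is smallest. This makes the total production of new waves finite. A two-wave interaction estimate then shows that shocks remain sharp enough for the nonconservative product to pass to the limit.

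The result is restricted to one space dimension, small variation, and a mesh that moves. For general paths we obtain convergence along subsequences, as in [19], and we prove neither uniqueness of the limit nor a rate. The whole family converges whenever the admissible weak solution is unique, and it does so in the setting of Corollary 6.1.
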